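\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Cohomology of arbitrary Lubin-Tate families]{Perfectness and duality for the cohomology of arbitrary families of Lubin-Tate $(\varphi_L,\Gamma_L)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
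\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\ho}{\mathbin{\hat{\otimes}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\begin{abstract}
We show that the cohomology of a family of Lubin-Tate $(\varphi_L,\Gamma_L)$-modules over any Banach $L$-algebra is a perfect complex, which commutes with base change and satisfies Tate duality and an Euler-Poincar\'e formula. The coefficients need not contain a period of the Lubin-Tate group. The result applies to the analytic cohomology of $L$-analytic families and to the continuous cohomology of all families. For $L\neq\QQ_p$ we also show that finiteness fails for families in characteristic $p$.
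\end{abstract}
\maketitle

\section*{Introduction}

Fix a finite extension $L$ of $\QQ_p$ of degree $d$, a uniformiser $\pi_L$ and a Lubin-Tate group for $\pi_L$. The endomorphisms of this group define a Frobenius $\varphi_L$ and an action of $\Gamma_L\cong o_L^\times$ on the Robba ring $\cR_A$ of any Banach $L$-algebra $A$. In the cyclotomic setting, Kedlaya, Pottharst and Xiao \cite{KPX} proved perfectness, base change, Tate duality and the Euler-Poincar\'e formula for the cohomology of $(\varphi,\Gamma)$-modules over $\cR_A$ with $A$ affinoid. Bellovin \cite{Bel} extended the theory to pseudorigid families, where $p$ need not be invertible, and Mikami \cite{Mik} obtained finiteness and duality for a class of coefficients which includes Banach $\QQ_p$-algebras. For $L\neq\QQ_p$ there are two different cohomology theories. Continuous cohomology is defined for every $(\varphi_L,\Gamma_L)$-module. Analytic cohomology is defined for the $L$-analytic ones, which include the modules attached to $L$-analytic Galois representations (cf.\ \cite{Berger}).

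The basic result on families is due to Steingart \cite[Theorem 3.3.12]{St1}. Let $K\subset\CC_p$ be a complete field containing a period of the Lubin-Tate group, let $A$ be $K$-affinoid and let $M$ be $L$-analytic. He shows that the analytic cohomology of $M$, taken with respect to an open subgroup $U\cong o_L$ of $\Gamma_L$, is perfect and commutes with base change. The period, which is transcendental if $L\neq\QQ_p$, provides a generator $Z$ of the augmentation ideal of the distribution algebra of $U$ and hence a Herr complex $C_{\varphi_L,Z}(M)$. Tate duality for this complex was developed in \cite{MSVW}. In \cite[Section 6]{St2} its Euler characteristic is predicted to be $-[\Gamma_L:U]\operatorname{rank}M$, and this is proved for trianguline $M$. For a single analytic module over $\cR_L$ the formula was later obtained by Steingart from partial Selmer groups of $B$-pairs (see the introduction of \cite{SS}). For such a module M.~Schneider and Steingart \cite{SS} prove the perfectness of the Iwasawa complex by descent from $\CC_p$.

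Less is known without analyticity. P.~Schneider and Venjakob asked whether the continuous cohomology of an \'etale module is finite dimensional and concentrated in degrees $[0,2]$ (\cite[Question 5.2.12]{SV23}, as recorded in \cite{St3}). For $L$-analytic modules over a field, \cite{St3} expresses continuous cohomology through analytic cohomology and deduces that the second property fails. Non-analytic modules are studied in degrees $0$ and $1$ in \cite{FX,BF}.

In this article we remove the period, the affinoid hypothesis, the condition on the subgroup and the $L$-analyticity from Steingart's theorem. To treat both theories at once put
$$\fg:=L\otimes_{\QQ_p}\operatorname{Lie}(\Gamma_L)=L\otimes_{\QQ_p}L,\qquad \fn:=\ker(\fg\xrightarrow{\text{mult}}L).$$
Fix an $L$-subspace $\fh\subset\fn$ and let $c:=d-\dim_L\fh$. We call $M$ \emph{$\fh$-analytic} if it is killed by $\fh$. For an open subgroup $G\subset\Gamma_L$ let $D_\fh(G)$ be the algebra of $L$-valued locally $\QQ_p$-analytic distributions on $G$ modulo the ideal generated by $\fh$, and set
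$$C_\fh(G,M):=\RHom_{D_\fh(G)}\bigl(L,[M\xrightarrow{\varphi_L-1}M]\bigr).$$
For $\fh=\fn$ we have $c=1$ and obtain the analytic cohomology $C_\an(G,M)$ of $L$-analytic modules. For $\fh=0$ we have $c=d$, there is no condition on $M$, and we obtain continuous cohomology. The cases in between include the $F$-analytic theory for each subfield $F\subset L$. Let $\check M$ be the dual of $M$ twisted by the character $x\abs{x}$ (see Section \ref{sec:duality}).

\begin{introtheorem}[Theorems \ref{thm:perfect}, \ref{thm:duality}, \ref{thm:euler}]\label{intro:main}
Let $A$ be a Banach $L$-algebra, let $G\subset\Gamma_L$ be an open subgroup and let $M$ be an $\fh$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_A$. Then:
\begin{enumerate}[1.)]
\item $C_\fh(G,M)\in\mathbf D^{[0,c+1]}_{\mathrm{perf}}(A)$.
\item For every morphism $A\to B$ of Banach $L$-algebras, the natural map $B\otimes^{\mathbb L}_AC_\fh(G,M)\to C_\fh(G,M_B)$ is an isomorphism.
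\item $C_\fh(G,\check M)[c+1]\cong\RHom_A(C_\fh(G,M),A)$, naturally in $M$.
\item If $M$ has constant rank, the Euler characteristic of $C_\fh(G,M)$ is $-[\Gamma_L:G]\operatorname{rank}M$ for $c=1$ and $0$ for $c>1$.
\end{enumerate}
\end{introtheorem}

In particular the formula predicted in \cite{St2} holds for all $L$-analytic families, and the finiteness asked for by Schneider and Venjakob holds for all families, \'etale or not. Two assumptions remain: $p$ is invertible in $A$, and $G$ is open. In view of \cite{Bel} one might expect to drop the first one for continuous cohomology. In fact neither can be dropped.

\begin{introtheorem}[Theorem \ref{thm:charp}, Proposition \ref{prop:closed}]\label{intro:sharp}
Let $k$ be the residue field of $L$.
\begin{enumerate}[1.)]
\item Let $L\neq\QQ_p$ and $A=k((u))\langle X\rangle$. There is a free $(\varphi_L,\Gamma_L)$-module of rank one over $\cR_A$ whose continuous cohomology in degree $1$ or $2$ is not finitely generated over $A$.
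\item If $G\subset\Gamma_L$ is a closed subgroup of infinite index, the first continuous $(\varphi_L,G)$-cohomology of $\cR_L$ has infinite dimension.
\end{enumerate}
\end{introtheorem}

For perfectness we keep the strategy of \cite{St1}, which goes back to \cite{KL} and \cite{Bel}: one computes cohomology on a closed annulus and uses that restriction to a smaller annulus is compact. We change two ingredients. First, the trivial $D_\fh(G)$-module has a finite projective resolution already over $L$, and this replaces $Z$. Second, the cohomology of the kernel of $\Psi$ can be killed one annulus at a time by an element of the group algebra $\CC_p[G]$, which acts on every module, analytic or not. The underlying comparison between the group action and multiplication by power series is the one used in \cite[Theorem 3.1.1]{KPX}, \cite{SV23} and \cite{St1}. For the Euler-Poincar\'e formula we deform $M$ to its twist by a character near the boundary of the character variety, and compute the cohomology of this twist directly. No slope filtrations or Galois representations are involved.

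\section{Preliminaries}

We abbreviate $\pi=\pi_L$, $\varphi=\varphi_L$ and $\Gamma=\Gamma_L$. Let $q=\#k$, let $e$ be the ramification index of $L$ and let $\chi\colon\Gamma\cong o_L^\times$ be the Lubin-Tate character. We write $+_{LT}$, $[\alpha](T)$ and $\log_{LT}$ for the group law, the endomorphisms and the logarithm of the Lubin-Tate group. Put $\Gamma_n=\chi^{-1}(1+\pi^no_L)$ and fix an integer $n_0>e/(p-1)$. For $n\geq n_0$ we have the isomorphism
$$\gamma_n\colon o_L\to\Gamma_n,\qquad \chi(\gamma_n(x))=\exp(\pi^nx).$$
Our Banach algebras of coefficients are commutative, and their morphisms are continuous. Except in Section \ref{sec:limits}, $A$ is a Banach $L$-algebra. We write $\mathbf D^{[0,m]}_{\mathrm{perf}}(A)$ for the complexes quasi-isomorphic to a complex of finite projective $A$-modules in degrees $[0,m]$.

\subsection{$(\varphi_L,\Gamma_L)$-modules over the Robba ring}

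For $I=[r,s]\subset(0,1)$ let $\cR_A^I$ be the Banach algebra of series $f=\sum_{j\in\ZZ}a_jT^j$ with $a_j\in A$ and $\abs{a_j}\max(r^j,s^j)\to0$ for $j\to\pm\infty$. The norm $\abs f_I$ is the maximum of these numbers. The ring $\cR_A^{[0,s]}$ of power series is defined in the same way. We put $\cR_A^{[r,1)}=\varprojlim_s\cR_A^{[r,s]}$ and $\cR_A=\bigcup_r\cR_A^{[r,1)}$. The actions of $\varphi$ and $\Gamma$ are $A$-linear, with $\varphi(T)=[\pi](T)$ and $\gamma(T)=[\chi(\gamma)](T)$.

Let $r_0\in p^{\QQ}$ satisfy $\abs\pi^{1/(q-1)}<r_0<1$ and put $r_a=r_0^{1/q^a}$ for integers $a\geq0$. For $x\in\CC_p$ with $\abs x<1$ and $\alpha\in o_L^\times$ we have
\begin{equation}\label{eq:abs}
\abs{[\alpha](x)}=\abs x,\qquad \abs{[\pi](x)}\leq\max(\abs{\pi x},\abs x^q),
\end{equation}
and $\abs{[\pi](x)}=\abs x^q$ if $\abs x\geq r_0$. For $I\subset[r_0,1)$ the map $\varphi\colon\cR_A^I\to\cR_A^{I^{1/q}}$ has a continuous $\Gamma$-equivariant left inverse $\Psi$, determined by $\varphi\Psi(f)=q^{-1}\sum_{[\pi](v)=0}f(T+_{LT}v)$.

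\begin{defn}
A \textbf{$(\varphi_L,\Gamma_L)$-module} $M$ over $\cR_A$ is the base change of a finite projective $\cR_A^{[r_0,1)}$-module $M^{[r_0,1)}$, for some $r_0$ as above, equipped with an isomorphism $\varphi^*M^{[r_0,1)}\cong M^{[r_1,1)}$ and a commuting semilinear action of $\Gamma$. Here $M^I$ denotes the base change to $\cR_A^I$, and we require the orbit maps in $M^I$ to be continuous for all compact $I\subset[r_0,1)$.
\end{defn}

For compact $I$ we give $M^I$ the quotient norm defined by a finite set of generators. Multiplication by $f$ then has operator norm at most $\abs f_I$. For a morphism $A\to B$ the base change of $M$ to $\cR_B$ is denoted $M_B$; it satisfies $M_B^I=B\ho_AM^I$. For a continuous character $\delta\colon\Gamma\to A^\times$, the twist $M(\delta)$ is the same $\varphi$-module with $\gamma$ acting as $\delta(\gamma)\gamma$.

The formula $\Psi(f\varphi(m))=\Psi(f)m$ defines $\Psi\colon M^{I^{1/q}}\to M^I$. For integers $0\leq a\leq b$ we write
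$$M^{a,b}:=M^{[r_a,r_b]},\qquad M^{a,\infty}:=M^{[r_a,1)}.$$
For $a\geq1$ and $a\leq b\leq\infty$ let $N^{a,b}$ be the kernel of $\Psi$ on $M^{a,b}$, so that
\begin{equation}\label{eq:psisplit}
M^{a,b}=\varphi(M^{a-1,b-1})\oplus N^{a,b}.
\end{equation}

\begin{lem}\label{lem:sheaf}
For $a\leq a'\leq b\leq b'<\infty$ the restriction maps give an exact sequence
$$0\to M^{a,b'}\to M^{a,b}\oplus M^{a',b'}\to M^{a',b}\to0.$$
Moreover $\varprojlim_bM^{a,b}=M^{a,\infty}$ and $\varprojlim^1_bM^{a,b}=0$. If $a\geq1$, the same holds for $N$.
\end{lem}
\begin{proof}
For $\cR_A$, exactness is seen by separating the negative and non-negative powers of $T$. The $\varprojlim^1$ vanishes because the transition maps are maps of Banach spaces with dense image. The statements pass to direct summands of free modules. For $N$ apply the projector $1-\varphi\Psi$.
\end{proof}

We will use the following consequence of the Milnor sequence without comment. If a tower of complexes has vanishing $\varprojlim^1$ in each degree and its transition maps are quasi-isomorphisms, then its limit maps quasi-isomorphically to each member.

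\begin{lem}\label{lem:estimate}
For compact $I$ we have $\norm{\gamma-1}_{M^I}\to0$ as $\gamma\to1$.
\end{lem}
\begin{proof}
We recall the standard argument (cf.\ \cite[Section 1.5]{St1}). Let $I=[r,s]$ and $\gamma\in\Gamma_n$. Then $\gamma(T)-T\in\varphi^n(T)o_L[[T]]$, so $\abs{\gamma(T)/T-1}_I\leq r^{-1}\abs{\varphi^n(T)}_I$. This bound tends to $0$ by \eqref{eq:abs}. Once it is less than $1$ it also holds for $\gamma(T^j)/T^j-1$ for all $j\in\ZZ$, whence
\begin{equation}\label{eq:estimate}
\norm{\gamma-1}_{\cR_A^I}\leq r^{-1}\abs{\varphi^n(T)}_I.
\end{equation}
Now apply $(\gamma-1)(fm)=(\gamma-1)(f)\,m+\gamma(f)(\gamma-1)(m)$ to the finitely many generators $m$ of $M^I$.
\end{proof}

\subsection{Distributions and $p$-adic Fourier theory}

Let $G\subset\Gamma$ be open and let $D_0(G)$ be the Fr\'echet algebra of $L$-valued locally $\QQ_p$-analytic distributions on $G$. It contains $L[G]$ as a dense subalgebra. For a Banach space $V$, integration identifies locally analytic maps $G\to V$ with continuous linear maps $D_0(G)\to V$ \cite[Lemma 3.1, Theorem 2.2]{ST02}. The same holds for locally $L$-analytic functions and distributions. We identify $\operatorname{Lie}G$ with $L$ through $\log\chi$ and view $\fg$ inside the augmentation ideal of $D_0(G)$.

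By Lemma \ref{lem:estimate}, the logarithm of the operator $\gamma$ on $M^I$ is defined for $\gamma$ close to $1$. Hence there is a $\QQ_p$-linear map $\nabla$ from $L$ to the Banach algebra $\End_A(M^I)$ of bounded operators such that
$$\gamma_n(x)=\exp(\nabla(\pi^nx))\quad\text{on }M^I\text{ for }n\gg0.$$
Thus $G\to\End_A(M^I)$ is locally $\QQ_p$-analytic and extends to a continuous homomorphism $D_0(G)\to\End_A(M^I)$, under which $1\otimes x\in\fg$ acts as $\nabla(x)$. By density, continuous $G$-equivariant linear maps are $D_0(G)$-linear. This applies to $\varphi$, $\Psi$ and the restriction maps, and in particular $D_0(G)$ acts on $M$.

\begin{defn}
Let $\fh\subset\fn$ and $c$ be as in the introduction. We put $D_\fh(G)=D_0(G)/\fh D_0(G)$ and call $M$ \textbf{$\fh$-analytic} if $\fh$ kills every $M^I$.
\end{defn}

Being $\fn$-analytic means that $\nabla$ is $L$-linear, which is the usual notion of $L$-analyticity. The ring $\cR_A$ is $L$-analytic because $\cR_L$ is (cf.\ \cite[Section 1.4]{St1}). By the Leibniz rule $\fn$ acts $\cR_A$-linearly on any $M$, and $\fh$-analytic modules are stable under base change, tensor products and duals.

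We need the following results of \cite[Sections 2 and 3]{ST01}. The algebra $D_\fn(G)$ is the algebra $D(G,L)$ of locally $L$-analytic distributions. There is a period $\Omega\in\CC_p$ such that
$$\eta(x,T):=\exp(\Omega x\log_{LT}(T))\in1+To_{\CC_p}[[T]]\qquad\text{for all }x\in o_L.$$
For a complete field $K$ with $L(\Omega)\subset K\subset\CC_p$, the Fourier transform
$$D(o_L,K):=K\ho_LD(o_L,L)\to\cR_K^{[0,1)},\qquad\mu\mapsto\hat\mu:=\int_{o_L}\eta(x,T)\,d\mu(x),$$
is an isomorphism of Fr\'echet algebras, and the augmentation of $\mu$ is $\hat\mu(0)$. Let $Z$ be the distribution with $\hat Z=T$. For a distribution $\mu$ on $o_L$ we write $\mu_n$ for its image under $\gamma_n$. In particular $Z_n$ generates the augmentation ideal of $D(\Gamma_n,K)$.

\subsection{A resolution of the trivial module}

From now on we fix $\fh$ and an open subgroup $G$. Put $D=D_\fh(G)$ and let $\fa\subset D$ be the augmentation ideal.

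\begin{prop}\label{prop:resolution}
The trivial module $L=D/\fa$ has a resolution $0\to P_c\to\dots\to P_0$ by finite projective $D$-modules. Furthermore $\Ext^i_D(L,D)=0$ for $i\neq c$, and $\Ext^c_D(L,D)\cong L$.
\end{prop}
\begin{proof}
We use the Koszul resolution of the algebra of smooth distributions (cf.\ \cite[Section 3]{ST05}). Write $G\cong\Delta\times\ZZ_p^d$ with $\Delta$ finite. By Amice's theorem $D_0(G)$ is the ring of functions on the product of $\operatorname{Sp}L[\Delta]$ with an open unit polydisc, and in the coordinates $X_i$ of the latter the functions $\log(1+X_i)$ form a basis of $\fg$. Therefore any basis of $\fg$ defines an \'etale map from this space to $\mathbb A^d$.

Let $\fX$ be the closed subspace defined by $\fh$. It is quasi-Stein, and $\cO(\fX)=D$ by Theorem B \cite{Kiehl}. A basis of $\fg/\fh$ defines an \'etale map $\fX\to\mathbb A^c$; let $\fX_0$ be its fibre over $0$. The Koszul complex of this basis resolves the structure sheaf of $\fX_0$. By Theorem B again, its global sections form a finite free resolution of length $c$ of the $D$-module $S=\cO(\fX_0)$. By self-duality of the Koszul complex, $\Ext^i_D(S,D)$ is zero for $i\neq c$ and isomorphic to $S$ for $i=c$.

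Since $\fX_0$ is \'etale over $L$, the trivial character is an open and closed reduced point of $\fX_0$. Hence there is $\epsilon\in D$ which acts on $S$ as a projector with image $L$. So $L$ is a direct summand of $S$, and is therefore perfect of projective dimension at most $c$. Finally $\Ext^i_D(L,D)=\epsilon\Ext^i_D(S,D)$.
\end{proof}

We fix such a resolution $P_\bullet$. If $c=1$, then $\fa$ is finite projective by Schanuel's lemma, and we take $P_\bullet=[\fa\to D]$. In this case the open mapping theorem shows that $D=\fa\oplus L$ topologically, where $\fa$ carries its topology as a summand of a finite free module.

\begin{defn}
For a bounded complex $V$ of $D$-modules let $\cK_G(V)$ be the total complex of $\Hom_D(P_\bullet,V)$.
\end{defn}

For a module $V$, each $\Hom_D(P_i,V)$ is the image of a fixed idempotent matrix over $D$ acting on a finite power of $V$. So $\cK_G$ is exact, preserves quasi-isomorphisms and commutes with $\varinjlim$, $\varprojlim$ and $\varprojlim^1$.

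\begin{lem}\label{lem:K}\leavevmode
\begin{enumerate}[(i)]
\item If $U\subset G$ is open, then $H^i(\cK_G(V))=H^i(\cK_U(V))^{G/U}$.
\item Let $K/L$ be a field extension and let $V$ be a module over $K\otimes_LD$. If an element of $K\otimes_L\fa$ acts bijectively on $V$, then $\cK_G(V)$ is acyclic.
\item Let $\fh=\fn$, $n\geq n_0$ and let $K\subset\CC_p$ be complete with $L(\Omega)\subset K$. For $D(\Gamma_n,K)$-modules $V$ there is a natural isomorphism $\cK_{\Gamma_n}(V)\cong[V\xrightarrow{Z_n}V]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The ring $D$ is free over $D_\fh(U)$ on representatives of $G/U$. So restriction preserves injectives and $\Hom_D(L,-)=\Hom_{D_\fh(U)}(L,-)^{G/U}$. Taking invariants under $G/U$ is exact in characteristic zero.

(ii) As $D$ is commutative, $\fa$ kills $\Ext^i_D(L,V)$. The given element therefore acts on these groups both bijectively and as zero.

(iii) We have $D(\Gamma_n,K)\otimes_D\fa=K\ho_L\fa$. Since $D=\fa\oplus L$ topologically, this is the augmentation ideal of $D(\Gamma_n,K)$, which is free on $Z_n$.
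\end{proof}

\section{Action on the kernel of $\Psi$}

Throughout we put $J=[r_0,r_1]$ and $J'=[r_1,r_1]$. Thus $M^{J^{1/q^n}}=M^{n,n+1}$ and $M^{J'^{1/q^n}}=M^{n+1,n+1}$.

\subsection{A limit formula}

In this subsection $A$ is a Banach $\CC_p$-algebra and $I\in\{J,J'\}$. By \cite[Proposition 1.4]{Colmez} (see also \cite[Section 2.2]{St1}), the ring $\cR_{\CC_p}^{I^{1/q^n}}$ is free over $\varphi^n(\cR_{\CC_p}^I)$ on the $\eta(\alpha,T)$, where $\alpha$ runs through representatives of $o_L/\pi^n$. Consequently
\begin{equation}\label{eq:decomp}
M^{I^{1/q^n}}=\bigoplus_{\alpha\in o_L/\pi^n}\eta(\alpha,T)\varphi^n(M^I).
\end{equation}
The summands with $\alpha\in\pi o_L$ add up to the image of $\varphi$, and those with $\alpha\in o_L^\times$ add up to the kernel of $\Psi$. An element $\gamma\in\Gamma$ carries the summand of index $\alpha$ onto that of index $\chi(\gamma)\alpha$. For $\gamma\in\Gamma_n$ we have
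\begin{equation}\label{eq:twisted}
\gamma\bigl(\eta(\alpha,T)\varphi^n(m)\bigr)=\eta(\alpha,T)\,\varphi^n\Bigl(\eta\bigl(\alpha\tfrac{\chi(\gamma)-1}{\pi^n},T\bigr)\gamma m\Bigr).
\end{equation}

\begin{prop}\label{prop:limit}
Suppose either that $\mu\in\CC_p[o_L]$ and $M$ is arbitrary, or that $\mu\in D(o_L,\CC_p)$ and $M$ is $L$-analytic. For $n\geq n_0$ and $\alpha\in o_L$ define the operator $\mu_{n,\alpha}$ on $M^I$ by
$$\mu_n\bigl(\eta(\alpha,T)\varphi^n(m)\bigr)=\eta(\alpha,T)\varphi^n(\mu_{n,\alpha}m).$$
Then $\sup_{\alpha\in o_L}\norm{\mu_{n,\alpha}-\hat\mu([\alpha](T))}_{M^I}\to0$ as $n\to\infty$.
\end{prop}
\begin{proof}
The series $b_n(x)=\pi^{-n}(\exp(\pi^nx)-1)-x$ tends to $0$ in the Tate algebra $L\langle x\rangle$. By \eqref{eq:twisted},
$$\mu_{n,\alpha}=\int_{o_L}\eta(\alpha x,T)E_{n,\alpha}(x)\,d\mu(x),\qquad E_{n,\alpha}(x):=\eta(\alpha b_n(x),T)\circ\gamma_n(x),$$
whereas $\hat\mu([\alpha](T))=\int\eta(\alpha x,T)\,d\mu(x)$. For large $n$ the factor $\eta(\alpha b_n(x),T)=\exp(\Omega\alpha b_n(x)\log_{LT}T)$ lies in $\cR^I_{\CC_p}\langle x\rangle$, and it tends to $1$ there, uniformly in $\alpha$. Together with Lemma \ref{lem:estimate} this shows $\norm{E_{n,\alpha}(x)-1}\to0$ uniformly in $\alpha,x\in o_L$. As $\abs{\eta(\alpha x,T)}_I\leq1$, the first case follows.

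In the second case $\gamma_n(x)=\exp(\pi^nx\nabla(1))$ for large $n$. Hence
$$E_{n,\alpha}(x)-1=\sum_{j\geq0}x^jE_{n,\alpha,j}\in\End_A(M^I)\langle x\rangle,\qquad\sup_{\alpha,j}\norm{E_{n,\alpha,j}}\xrightarrow{n\to\infty}0.$$
Choose $h\geq0$ with $\abs{\Omega\pi^h\log_{LT}T}_I<\abs p^{1/(p-1)}$. The functions $x\mapsto x^j\eta(\alpha x,T)$ are then rigid analytic of Gauss norm at most $1$ on every coset of $\pi^ho_L$. Integration against $\mu$ is bounded, say by $C$, on the Banach space of functions which are rigid analytic on these cosets. Thus the norm in question is at most $C\sup_{\alpha,j}\norm{E_{n,\alpha,j}}$.
\end{proof}

We apply the proposition through the geometric series, in the following form.
\begin{equation}\label{eq:neumann}
\parbox{0.8\textwidth}{If $f\in(\cR_A^I)^\times$ and $\abs{f^{-1}}_I\leq r_0^{-1}$, then every operator $S$ on $M^I$ with $\norm{S-f}<r_0$ is bijective.}
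\end{equation}

\subsection{Vanishing of cohomology}

Now $A$ is again any Banach $L$-algebra.

\begin{thm}\label{thm:vanishing}
Let $M$ be $\fh$-analytic. There is $a_0\geq1$ such that $\cK_G(N^{a,b})$ is acyclic for all $a\geq a_0$ and $a\leq b\leq\infty$. In particular $\cK_G(M^{\Psi=0})$ is acyclic.
\end{thm}
\begin{proof}
By Lemma \ref{lem:sheaf}, induction on $b$ and passage to the limit, it suffices to treat $N^{n,n+1}$ and $N^{n+1,n+1}$ for all large $n$. By the Hahn-Banach theorem there is a continuous $L$-linear projection $\CC_p\to L$. It exhibits these two $D$-modules as direct summands of the corresponding modules over $\CC_p\ho_LA$. So we may assume that $A$ is a $\CC_p$-algebra.

Since $\CC_p[o_L]$ is dense in $D(o_L,\CC_p)$, there is $\mu\in\CC_p[o_L]$ such that $\hat\mu-T$ has norm less than $r_0$ on the disc $\abs T\leq r_1$. After subtracting the constant term we may assume $\hat\mu(0)=0$. Let $I\in\{J,J'\}$. By \eqref{eq:abs} and Proposition \ref{prop:limit}, for all large $n$ and all $\alpha\in o_L^\times$ we have
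$$\norm{\mu_{n,\alpha}-[\alpha](T)}_{M^I}<r_0,\qquad\abs{[\alpha](T)^{-1}}_I\leq r_0^{-1}.$$
By \eqref{eq:neumann} and \eqref{eq:decomp}, $\mu_n$ is bijective on $N^{n,n+1}$ and on $N^{n+1,n+1}$. As soon as $\Gamma_n\subset G$, it is an element of $\CC_p[G]$ of augmentation zero, and Lemma \ref{lem:K}(ii) applies. The last assertion follows from $M^{\Psi=0}=\varinjlim_aN^{a,\infty}$.
\end{proof}

\section{Cohomology via Herr complexes}

In this section and the next, $M$ is $\fh$-analytic and $a_0$ is as in Theorem \ref{thm:vanishing}.

\subsection{Reduction to closed annuli}

\begin{defn}
For $0\leq a<b\leq\infty$ we put
$$C_\fh(G,M):=\cK_G\bigl([M\xrightarrow{\varphi-1}M]\bigr),\qquad C^{a,b}:=\cK_G\bigl([M^{a,b}\xrightarrow{\varphi-1}M^{a+1,b}]\bigr),$$
with the inner complexes in degrees $0$ and $1$. These are complexes of $A$-modules in degrees $[0,c+1]$. We write $H^i_\fh(G,M)$ for the cohomology of $C_\fh(G,M)$, and we use the index $\an$ if $\fh=\fn$.
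\end{defn}

\begin{prop}\label{prop:annuli}\leavevmode
\begin{enumerate}[(i)]
\item For $0\leq a<b\leq b'\leq\infty$ the restriction $C^{a,b'}\to C^{a,b}$ is a quasi-isomorphism.
\item For $1\leq a<b\leq\infty$ there is an exact sequence
$$0\to C^{a-1,b-1}\xrightarrow{\varphi}C^{a,b}\to\cK_G\bigl([N^{a,b}\xrightarrow{-\res}N^{a+1,b}]\bigr)\to0.$$
\item For $a_0\leq a\leq a'<b'\leq b\leq\infty$ the maps $C^{a,b}\to C^{a',b'}$ and $C^{a,\infty}\to C_\fh(G,M)$ are quasi-isomorphisms.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Lemma \ref{lem:sheaf} it suffices to treat $b'=b+1<\infty$. Before applying $\cK_G$, the cone of the restriction is, up to signs, the complex
$$M^{a,b+1}\to M^{a,b}\oplus M^{a+1,b+1}\to M^{a+1,b}$$
with maps $m\mapsto(m,\varphi m-m)$ and $(x,y)\mapsto\varphi x-x-y$. Change coordinates in the middle term by $(x,y)\mapsto(x,\varphi x-y)$. The maps become $m\mapsto(m,m)$ and $(x,y')\mapsto y'-x$, so the complex is exact by Lemma \ref{lem:sheaf}.

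(ii) This follows from \eqref{eq:psisplit} and the exactness of $\cK_G$.

(iii) By (ii) and Theorem \ref{thm:vanishing}, $\varphi\colon C^{a,\infty}\to C^{a+1,\infty}$ is a quasi-isomorphism. The identity of $M^{a+1,\infty}$ defines a homotopy between this map and the restriction. Now use (i) and $C_\fh(G,M)=\varinjlim_aC^{a,\infty}$.
\end{proof}

\subsection{Perfectness and base change}

Since $A$ need not be Noetherian, we use a form of the Cartan-Serre argument (cf.\ \cite[Section 1]{KL}) which yields a homotopy equivalence. Let $c_0(A)$ be the module of null sequences in $A$. Let $\cB$ be the category of topological direct summands of $c_0(A)$, with continuous $A$-linear maps. A morphism in $\cB$ is \textbf{compact} if it is a limit, in operator norm, of morphisms which factor through finite free modules. The compact morphisms form a two-sided ideal.

\begin{lem}\label{lem:riesz}
Let $f\colon C\to C'$ be a quasi-isomorphism of complexes in $\cB$ concentrated in degrees $[0,m]$. Then $f$ is a homotopy equivalence in $\cB$. If $f$ is compact in each degree, then $C$ is homotopy equivalent in $\cB$ to a complex of finite projective $A$-modules in degrees $[0,m]$.
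\end{lem}
\begin{proof}
By the open mapping theorem, bounded sequences lift to bounded sequences along surjections of Banach spaces. Hence every surjection in $\cB$ splits, and its kernel lies in $\cB$. Descending from the top degree, we see that every bounded acyclic complex in $\cB$ is contractible. Applied to the cone of $f$, this gives the first claim.

Call a complex $(C,\partial)$ in $\cB$ Fredholm if there are morphisms $h\colon C^i\to C^{i-1}$ such that $1-\partial h-h\partial$ is compact in each degree. This property is invariant under homotopy equivalence. If $f$ is compact with homotopy inverse $g$, the identity of $C$ is homotopic to $gf$, so $C$ is Fredholm. We show by induction on $m$ that every Fredholm complex in degrees $[0,m]$ has the asserted form.

On $C^m$ we can write $1=\partial h+\sigma\tau+v$ with $\tau\colon C^m\to A^l$, $\sigma\colon A^l\to C^m$ and $\norm v<1$. As $1-v$ is invertible, $(\partial,\sigma)\colon C^{m-1}\oplus A^l\to C^m$ is split surjective. For $m=0$ this says that $C^0$ is finite projective. Let $m>0$ and let $E$ be the cone of $\sigma\colon A^l[-m]\to C$. Extending $h$ by zero shows that $E$ is Fredholm. Its last differential is split surjective, so $E$ is homotopy equivalent to a Fredholm complex in degrees $[0,m-1]$. By induction it is equivalent to a complex $Q$ of finite projective modules in these degrees. Then $C$ is equivalent to the cone of a map $Q[-1]\to A^l[-m]$, which lies in degrees $[0,m]$.
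\end{proof}

\begin{thm}\label{thm:perfect}
Let $A$ be a Banach $L$-algebra and let $M$ be an $\fh$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_A$.
\begin{enumerate}[(1)]
\item For $a_0\leq a<b<\infty$, the complex $C^{a,b}$ is homotopy equivalent in $\cB$ to a complex of finite projective $A$-modules in degrees $[0,c+1]$. In particular $C_\fh(G,M)\in\mathbf D^{[0,c+1]}_{\mathrm{perf}}(A)$.
\item For every morphism $A\to B$ of Banach $L$-algebras, the natural map $B\otimes^{\mathbb L}_AC_\fh(G,M)\to C_\fh(G,M_B)$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Rescaling the monomials $T^j$ by elements of $L^\times$ gives $\cR_A^{[r,s]}\cong c_0(A)$. If $r<r'\leq s'<s$, the restriction $\cR_A^{[r,s]}\to\cR_A^{[r',s']}$ differs from its truncation to the monomials with $\abs j\leq l$ by an operator of norm at most $\max(r/r',s'/s)^l$. It is therefore compact. The terms of $C^{a,b}$ are direct summands of finite sums of such rings, compatibly with restriction. So they lie in $\cB$.

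The map $C^{a,a+3}\to C^{a+1,a+2}$ is built from $M^{a,a+3}\to M^{a+1,a+2}$ and $M^{a+1,a+3}\to M^{a+2,a+2}$, and hence is compact. It is a quasi-isomorphism by Proposition \ref{prop:annuli}(iii). Lemma \ref{lem:riesz} gives (1) for $b=a+3$. The other values of $b$ follow from Proposition \ref{prop:annuli}(i) and the first part of that lemma.

For (2) choose $a$ large enough for both $M$ and $M_B$, and choose a homotopy equivalence $Q\to C^{a,a+1}$ as in (1). By Proposition \ref{prop:annuli}(iii) the map in question is isomorphic to $B\otimes_A^{\mathbb L}C^{a,a+1}\to B\ho_AC^{a,a+1}$. The functor $B\ho_A-$ preserves homotopy equivalences in $\cB$. So the map is isomorphic to $B\otimes_AQ\to B\ho_AQ$, which is bijective.
\end{proof}

\section{Duality and the Euler-Poincar\'e formula}

\subsection{Tate duality}\label{sec:duality}

Let $\cR_A(x\abs x)=\cR_A\mathbf e$, with $\varphi(\mathbf e)=\frac\pi q\mathbf e$ and $\gamma(\mathbf e)=\chi(\gamma)\mathbf e$. This module is $L$-analytic, so $\check M:=\Hom_{\cR_A}(M,\cR_A\mathbf e)$ is $\fh$-analytic. If $\check m(m)=f\mathbf e$, let $\langle\check m,m\rangle\in A$ be the coefficient of $T^{-1}$ in $f\cdot\log_{LT}'(T)$. The transformation rules for the residue under $\Gamma$ and $\Psi$ (cf.\ \cite[Section 3]{SV15}, \cite[Section 1.3]{St2}) extend $A$-linearly from $\cR_L$ to $\cR_A$. With our normalisation they read
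\begin{equation}\label{eq:adjoint}
\langle\gamma\check m,\gamma m\rangle=\langle\check m,m\rangle,\qquad\langle\check m,\varphi m\rangle=\langle\Psi\check m,m\rangle.
\end{equation}
As in \cite{KPX} and \cite{MSVW}, duality comes from this pairing. For a Banach $A$-module $V$ let $V'$ be the module of continuous $A$-linear maps $V\to A$. Put $X_a=\varinjlim_b(M^{a,b})'$. An element of $\check M$ is defined on the circle of radius $r_b$ for all large $b$, and so gives compatible elements of the $X_a$.

\begin{lem}\label{lem:dual}
The map $\check M\to\varprojlim_aX_a$ is bijective, and $\varprojlim^1_aX_a=0$.
\end{lem}
\begin{proof}
Only the underlying projective module matters, so we may assume $M=\cR_A$. We may also ignore the unit $\log_{LT}'$. Attach to a functional $\lambda$ the series $\sum_jb_jT^j$ with $b_j=\lambda(T^{-j-1})$. This identifies $(M^{a,b})'$ with the series for which $\abs{b_j}r_a^j$ is bounded for $j\geq0$ and $\abs{b_j}r_b^j$ is bounded for $j<0$. Hence $X_a=\cR_A^-\oplus X_a^+$, where $\cR_A^-$ consists of the principal parts of elements of $\cR_A$, and where
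$$\cR_A^{[0,r_a]}\subset X_a^+\subset\cR_A^{[0,r_{a-1}]}\qquad(a\geq1).$$
The tower $(\cR_A^{[0,r_a]})_a$ has limit $\cR_A^{[0,1)}$ and dense transition maps. Both claims follow.
\end{proof}

\begin{thm}\label{thm:duality}
In $\mathbf D(A)$ there is an isomorphism, natural in $M$,
$$C_\fh(G,\check M)[c+1]\cong\RHom_A(C_\fh(G,M),A).$$
\end{thm}
\begin{proof}
Put $Y_a=\varinjlim_b(C^{a,b})'$ and $Y=\varprojlim_aY_a$. We compare both sides with $Y$.

Let $A\to\mathcal I$ be an injective resolution. For $a_0\leq a<b<\infty$, the map $(C^{a,b})'\to\Hom_A(C^{a,b},\mathcal I)$ is a quasi-isomorphism. Indeed, by Theorem \ref{thm:perfect}(1) we may replace $C^{a,b}$ by a bounded complex of finite projective modules. By Proposition \ref{prop:annuli}(iii) it follows that $Y_a\to\Hom_A(C^{a,\infty},\mathcal I)$ is a quasi-isomorphism, and then that $Y_{a+1}\to Y_a$ is one. By Lemma \ref{lem:dual} so is $Y\to Y_a$. Therefore the natural map $Y\to\Hom_A(C_\fh(G,M),\mathcal I)$ is a quasi-isomorphism.

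Next let $\iota$ be the involution of $D$ induced by $\gamma\mapsto\gamma^{-1}$. By \eqref{eq:adjoint} and density of $L[G]$, we have $\langle\check m,\lambda m\rangle=\langle\iota(\lambda)\check m,m\rangle$ for $\lambda\in D$. For a finite projective $D$-module $P$ with dual $P^*$ we have $\Hom_D(P,M^I)'=\Hom_D(P^*,(M^I)')$, where $D$ acts on $(M^I)'$ by transposition. Lemma \ref{lem:dual} and \eqref{eq:adjoint} thus identify $Y$ with the total complex
$$\Hom_D\bigl(\iota^*P_\bullet^*,[\check M\xrightarrow{\Psi-1}\check M]\bigr)[1].$$
By Proposition \ref{prop:resolution}, $\iota^*P^*_\bullet$ is a bounded complex of finite projective modules quasi-isomorphic to $L[-c]$. We fix, independently of $A$ and $M$, a homotopy equivalence between it and $P_\bullet[-c]$. This yields
$$Y\simeq\cK_G\bigl([\check M\xrightarrow{\Psi-1}\check M]\bigr)[c+1].$$
Finally, $(\operatorname{id},-\Psi)$ is a surjective map from $[\check M\xrightarrow{\varphi-1}\check M]$ to $[\check M\xrightarrow{\Psi-1}\check M]$ with kernel $\check M^{\Psi=0}[-1]$. By Theorem \ref{thm:vanishing} it becomes a quasi-isomorphism after applying $\cK_G$.
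\end{proof}

Since $H^0_\fh(G,\cR_L)\neq0$, we get $H^{c+1}_\fh(G,\cR_L(x\abs x))\neq0$. The range of degrees in Theorem \ref{thm:perfect} is therefore optimal.

\subsection{Twists near the boundary}

Fix $l\geq0$ with $\pi^l\log\chi(\Gamma)\subset o_L$. For $z\in\CC_p$ with $\abs z<1$ we define a locally $L$-analytic character of $\Gamma$ by
$$\delta_z(\gamma):=\eta(-\pi^l\log\chi(\gamma),z).$$

\begin{prop}\label{prop:twist}
Let $K$ be a complete field extension of $\CC_p$ and let $M$ be $L$-analytic of rank $\rho$ over $\cR_K$. There is $z\neq0$ such that $H^i_\an(G,M(\delta_z))$ vanishes for $i\neq1$ and has dimension $[\Gamma:G]\rho$ for $i=1$.
\end{prop}
\begin{proof}
Fix $y\in\CC_p$ with $r_0<\abs y<r_1$. Multiplication by $T-y$ on $M^J$ is injective, and its image has a complement $W$ of dimension $\rho$. The map $M^J\oplus W\to M^J$, $(m,w)\mapsto(T-y)m+w$, is an isomorphism of Banach spaces, and remains one under small perturbations. So there is $\varepsilon\in(0,r_0)$ such that every operator on $M^J$ within distance $\varepsilon$ of $T-y$ is injective with cokernel of dimension $\rho$.

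By Proposition \ref{prop:limit} we can choose $n\geq n_0$ such that $\Gamma_n\subset G$ and
\begin{equation}\label{eq:close}
\norm{Z_{j,\alpha}-[\alpha](T)}_{M^I}<\varepsilon\qquad\text{for all }j\geq n,\ \alpha\in o_L,\ I\in\{J,J'\}.
\end{equation}
Choose $z$ with $[\pi^{l+n}](z)=y$, and put $y_j=[\pi^{j-n}](y)$ for $j\geq n$. Then $y_n=y$, while $\abs{y_j}\leq\abs y^q<r_0$ for $j>n$ by \eqref{eq:abs}.

For $j\geq n$ we have $\delta_z(\gamma_j(x))=\eta(x,y_j)^{-1}$. Since $\eta(x,T)\eta(x,y_j)^{-1}=\eta(x,T-_{LT}y_j)$, twisting by $\delta_z$ replaces the operator $Z_j$ by $Z_j-_{LT}y_j$. The latter is $Z_j-y_j$ times a unit of $D(\Gamma_j,\CC_p)$. Let $V$ be one of the Banach spaces $M^{a,b}$ or $N^{a,b}$. By Lemma \ref{lem:K}(i) and (iii), the cohomology of $\cK_G(V(\delta_z))$ consists of the $G$-invariants, for the twisted action, in the kernel and the cokernel of $Z_j-y_j$ on $V$. We consider four cases.

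\begin{enumerate}[(a)]
\item Let $V=M^{n-1,n}$ or $V=M^{n,n}$. Then $\varphi$ identifies $V$ with the sum of the terms with $\alpha\in\pi o_L$ in \eqref{eq:decomp}, for $I=J$ or $I=J'$ respectively. For these $\alpha$ we have $\abs{[\alpha](T)}_I\leq r_1^q=r_0<\abs y$. So $[\alpha](T)-y$ has an inverse of norm at most $r_0^{-1}$. By \eqref{eq:close} and \eqref{eq:neumann}, $Z_n-y$ is bijective on $V$.

\item Let $j>n$, and let $V=N^{j,j+1}$ or $V=N^{j+1,j+1}$. For $\alpha\in o_L^\times$, the element $[\alpha](T)-y_j$ has an inverse of norm at most $r_0^{-1}$ on $J$ and on $J'$, because $\abs{y_j}<r_0$. So $Z_j-y_j$ is bijective on $V$.

\item Let $V=N^{n+1,n+1}$. Here $I=J'$ and $\abs y<r_1$, so the same argument shows that $Z_n-y$ is bijective on $V$.

\item Let $V=N^{n,n+1}$. By the choice of $\varepsilon$, the operator $Z_n-y$ is injective with cokernel of dimension $\rho$ on the summand $\alpha=1$. The summands of $V$ are permuted simply transitively by $\Gamma/\Gamma_n$, and $\Gamma$ commutes with $Z_n$. Hence $\cK_G(V(\delta_z))$ has cohomology only in degree $1$, of dimension $[\Gamma:G]\rho$.
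\end{enumerate}

Now form the complexes $C^{a,b}$ for $M(\delta_z)$. By (a), $C^{n-1,n}$ is acyclic. By (c), (d) and Proposition \ref{prop:annuli}(ii), $C^{n,n+1}$ has the asserted cohomology. By (b) and the same exact sequence, $\varphi\colon C^{j-1,j}\to C^{j,j+1}$ is a quasi-isomorphism for every $j>n$. For large $j$, the complex $C^{j,j+1}$ computes $H^\bullet_\an(G,M(\delta_z))$ by Proposition \ref{prop:annuli}(iii).
\end{proof}

\subsection{The Euler characteristic}

The Euler characteristic of a perfect complex over $A$ is the alternating sum of the ranks of a finite projective representative. It is a locally constant function on $\operatorname{Spec}A$.

\begin{thm}\label{thm:euler}
Let $M$ be $\fh$-analytic of constant rank $\rho$ over $\cR_A$. The Euler characteristic of $C_\fh(G,M)$ is $-[\Gamma:G]\rho$ if $\fh=\fn$, and $0$ otherwise.
\end{thm}
\begin{proof}
It suffices to compute the value at a maximal ideal $\mathfrak m$, which is closed. The Banach algebra $\CC_p\ho_LA/\mathfrak m$ is non-zero, so it has a bounded homomorphism to a complete valued field \cite[Theorem 1.2.1]{Berk}. By Theorem \ref{thm:perfect}(2) we may therefore assume that $A=K$ is a complete extension of $\CC_p$.

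Let $B$ be the ring of functions on a closed disc over $K$, and let $\delta\colon\Gamma\to B^\times$ be a continuous character whose derivative vanishes on $\fh$. Then $M_B(\delta)$ is $\fh$-analytic. As $B$ is a domain, Theorem \ref{thm:perfect} shows that the twists of $M$ by the specialisations of $\delta$ at the $K$-points of the disc all have the same Euler characteristic.

If $\fh=\fn$, take $z$ as in Proposition \ref{prop:twist} and consider $\delta(\gamma)=\eta(-\pi^l\log\chi(\gamma),X)$ on the disc $\abs X\leq\abs z$. Its specialisations at $0$ and $z$ are $1$ and $\delta_z$, which proves the formula.

If $\fh\neq\fn$, we use an argument which appears for $H^1$ in \cite{FX} and \cite[Theorem 1.4.1]{BF}. Choose $\theta\in\fn\setminus\fh$ and an $L$-linear form $\sigma$ on $\fg$ with $\sigma(\fh)=0$ and $\sigma(\theta)=1$. For $w$ in a small closed disc around $0$ put
$$\kappa_w(\gamma)=\exp\bigl(w\,\sigma(1\otimes\log\chi(\gamma))\bigr).$$
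These characters form a family as above, and $\theta$ acts on $M(\kappa_w)$ as $\theta+w$ does on $M$. The operator $\theta$ is $\cR_K$-linear and commutes with $\varphi$ and $\Gamma$. It thus lies in the $K$-algebra $H^0_\fh(\Gamma,\End_{\cR_K}(M))$, which is finite dimensional by Theorem \ref{thm:perfect}. So $\theta+w$ is bijective for all but finitely many $w$. Since $\theta\in\fa$, Lemma \ref{lem:K}(ii) shows that $C_\fh(G,M(\kappa_w))$ is acyclic for these $w$.
\end{proof}

\begin{cor}
Let $K$ be a complete extension of $L$ and let $M$ be $L$-analytic of rank $\rho$ over $\cR_K$. In the Grothendieck group of $K[\Gamma/G]$ we have
$$\sum_i(-1)^i[H^i_\an(G,M)]=-\rho\,\bigl[K[\Gamma/G]\bigr].$$
\end{cor}
\begin{proof}
By base change we may assume that $K$ contains the values of all characters $\xi$ of $\Gamma/G$. By Lemma \ref{lem:K}(i), the $\xi$-part of $H^i_\an(G,M)$ is $H^i_\an(\Gamma,M(\xi^{-1}))$. Apply Theorem \ref{thm:euler} to $\Gamma$ and $M(\xi^{-1})$.
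\end{proof}

\section{Comparison to cochains and necessity of the hypotheses}

\subsection{Comparison to pro-analytic and continuous cohomology}

For $L$-analytic $M$ let $C^j_{\text{pro-an}}(G,M)=\varinjlim_r\varprojlim_sC^{\an}(G^j,M^{[r,s]})$ be the module of pro-analytic cochains, as in \cite[Section 4]{St1}.

\begin{prop}\label{prop:compare}
Let $M$ be $L$-analytic. Then $C_\an(G,M)$ is homotopy equivalent to the total complex of
$$C^\bullet_{\textup{pro-an}}(G,M)\xrightarrow{\varphi-1}C^\bullet_{\textup{pro-an}}(G,M).$$
If $A$ is an algebra over a complete field $K$ with $L(\Omega)\subset K\subset\CC_p$ and $n\geq n_0$, then $C_\an(\Gamma_n,M)$ is isomorphic to the complex $C_{\varphi_L,Z_n}(M)$ of \cite{St1}.
\end{prop}
\begin{proof}
The second claim is Lemma \ref{lem:K}(iii). For the first we argue as in \cite{Kohl} and \cite[Section 4.2]{St1}. Both $P_\bullet=[\fa\to D]$ and the bar resolution $B_j=D\ho_LD(G^j,L)$ are resolutions of $L$ with a continuous $L$-linear contraction. Their terms are direct summands of modules $D\ho_LW$ with $W$ a Fr\'echet space. By the comparison theorem of relative homological algebra, they are homotopy equivalent through continuous $D$-linear maps. The continuous $D$-linear maps $B_j\to M^I$ are the elements of $C^{\an}(G^j,M^I)$ by \cite[Theorem 2.2]{ST02}, and every $D$-linear map $P_j\to M^I$ is continuous. We obtain homotopy equivalences $\cK_G(M^I)\simeq C^{\an}(G^\bullet,M^I)$ whose maps and homotopies commute with $\varphi$ and with restriction. Now pass to the limits.
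\end{proof}

For a closed subgroup $G'\subset\Gamma$ and arbitrary $M$, let $H^i_\cts(G',M)$ be the cohomology of
$$\varinjlim_r\operatorname{Tot}\bigl[C^\bullet_\cts(G',M^{[r,1)})\xrightarrow{\varphi-1}C^\bullet_\cts(G',M^{[r^{1/q},1)})\bigr].$$
If $\fh=0$ and $G=\Gamma_n$ with $n\geq n_0$, one can take for $P_\bullet$ the Koszul complex of $g_1-1,\dots,g_d-1$ for a $\ZZ_p$-basis $(g_i)$ of $\Gamma_n$. This complex computes continuous group cohomology (cf.\ \cite[Section 2.2]{St3}). With Lemma \ref{lem:K}(i) it follows that for $\fh=0$ and every open $G$ the complex $C_\fh(G,M)$ computes $H^\bullet_\cts(G,M)$.

\subsection{Failure of finiteness}\label{sec:limits}

Let $E=k((u))$. For a Banach $E$-algebra $A$, the definitions of $\cR_A$, of $(\varphi_L,\Gamma_L)$-modules and of $H^i_\cts$ make sense without change, now with $\varphi(T)=T^q$. The estimate \eqref{eq:estimate} also remains valid.

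\begin{thm}\label{thm:charp}
Let $L\neq\QQ_p$ and $A=E\langle X\rangle$. Let $\ell\colon\Gamma\to\ZZ_p$ be a continuous surjective homomorphism, put $\delta(\gamma)=(1+uX)^{\ell(\gamma)}$ and let $M=\cR_A(\delta)$. Then $H^1_\cts(\Gamma,M)\oplus H^2_\cts(\Gamma,M)$ is not a finitely generated $A$-module.
\end{thm}
\begin{proof}
We write $H^i(-)$ for $H^i_\cts(\Gamma,-)$. The ring $A$ is a principal ideal domain. For $0\neq f\in A$, the ideal $fA$ is closed of finite codimension. So $0\to M^{[r,1)}\xrightarrow{f}M^{[r,1)}\to M^{[r,1)}/f\to0$ splits topologically, and we obtain exact sequences
\begin{equation}\label{eq:les}
0\to H^i(M)/f\to H^i(M/f)\to H^{i+1}(M)[f]\to0.
\end{equation}

We first show that $H^\bullet(M/f)=0$ for every prime $f$ not associated to $X$. Let $v$ be the image of $uX$ in the field $A/f$, so $0<\abs v<1$. Choose $\gamma\in\Gamma_1$ with $\ell(\gamma)=1$. There is a constant $m_0$ such that $\gamma^{p^m}\in\Gamma_{em-m_0}$ for all large $m$. Let $I=[r,s]$. The operator $(\gamma-1)^{p^m}=\gamma^{p^m}-1$ on $(M/f)^I$ is, in terms of the action on the ring $\cR^I_{A/f}$,
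$$v^{p^m}+(1+v^{p^m})(\gamma^{p^m}-1).$$
By \eqref{eq:estimate}, the second summand has norm at most $r^{-1}s^{q^{em-m_0}}$. Since $q^e=p^d>p$, this is smaller than $\abs v^{p^m}$ for large $m$. So $\gamma-1$ is a topological automorphism of every $(M/f)^I$, and hence of $(M/f)^{[r,1)}$. But $\gamma$ is central, so $\gamma-1$ acts as zero on continuous $\Gamma$-cohomology. The latter therefore vanishes, and so does $H^\bullet(M/f)$.

Suppose that $H^1(M)$ and $H^2(M)$ are finitely generated. By \eqref{eq:les} and the structure theorem for modules over $A$, both are then killed by a power $X^h$. By \eqref{eq:les} again,
\begin{equation}\label{eq:killed}
X^{2h}H^1(M/X^j)=0\qquad\text{for all }j\geq1.
\end{equation}

Put $Y=uX$, and let $V_j=k[Y]/(Y^j)$ with $\Gamma$ acting through $(1+Y)^\ell$. Then $M/X^j=\cR_E\otimes_kV_j$. Let $\lambda\colon E\to k$ take the coefficient of $u^0$, and apply $\lambda$ to the coefficients of a series $g=\sum a_iT^i\in\cR_E^{[r,1)}$. If $\abs g_{[r,r]}\leq r^t$ with $t\in\ZZ$, then $\abs{a_i}<1$ for $i<t$, so $\lambda(g)\in T^tk[[T]]$. Thus $\lambda$ is a continuous retraction of the continuous inclusion $k((T))\subset\cR_E^{[r,1)}$. It commutes with $\varphi$ and $\Gamma$, as one checks on the monomials $aT^i$. Consequently the first continuous $(\varphi,\Gamma)$-cohomology of $k((T))\otimes_kV_j$ is a $k[Y]$-linear direct summand of $H^1(M/X^j)$.

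Now $k((T))\otimes_kV_j$ is the \'etale $(\varphi_L,\Gamma_L)$-module attached to $V_j$, viewed as a representation of the absolute Galois group $G_L$. By \cite{KV}, its continuous $(\varphi,\Gamma)$-cohomology is the Galois cohomology of $V_j$. So \eqref{eq:killed} implies $Y^{2h}H^1(G_L,V_j)=0$. Multiplication by $Y$ factors as $V_j\twoheadrightarrow V_{j-1}\hookrightarrow V_j$, where the first map has kernel $k$ and the second has cokernel $k$. The kernel of $Y$ on $H^1(G_L,V_j)$ thus has dimension at most $C:=1+\dim_kH^1(G_L,k)$. We conclude that $\dim_kH^1(G_L,V_j)\leq2hC$ for all $j$. This contradicts Tate's Euler characteristic formula, which gives $\dim_kH^1(G_L,V_j)\geq dj$.
\end{proof}

\begin{prop}\label{prop:closed}
If $G'\subset\Gamma$ is a closed subgroup of infinite index, then $H^1_\cts(G',\cR_L)$ has infinite dimension over $L$.
\end{prop}
\begin{proof}
We first note that $\cR_L^{\varphi=1}=L$. Indeed, let $f\neq0$ be fixed by $\varphi$ and have constant term zero. Its Gauss norms satisfy $\abs f_{r^{1/q}}=\abs f_r$ for $r$ close to $1$. Being logarithmically convex in $\log r$, they are constant near $1$, which is impossible without a constant term.

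Let $G=G'\Gamma_n$. By Theorem \ref{thm:euler}, $\dim_LH^1_\an(G,\cR_L)\geq[\Gamma:G]$. By Proposition \ref{prop:compare}, a class in this space is represented by an element $m\in\cR_L$ and a pro-analytic cocycle $\xi$ with $(\gamma-1)m=(\varphi-1)\xi(\gamma)$. If its restriction to $G'$ vanishes, we can arrange $m=0$. Then $\xi$ is a locally $L$-analytic homomorphism $G\to\cR_L^{\varphi=1}=L$, and so a multiple of $\log\chi$. Hence $\dim_LH^1_\cts(G',\cR_L)\geq[\Gamma:G'\Gamma_n]-1$, which is unbounded in $n$.
\end{proof}

\end{document}
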